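\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Local cohomology of binomial edge ideals]{Local cohomology of binomial edge ideals, one multidegree at a time}
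\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \`Alvarez Montaner's Hochster type formula for the local cohomology of a binomial edge ideal. It rests on the observation that, in each multidegree, the ideal coincides with one of its minimal primes. This replaces the distributivity property used in the earlier proofs, which we show to fail for the $6$-cycle. The same argument gives the formula for the generic initial ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field, let $A=\K[x_1,\dots,x_n,y_1,\dots,y_n]$ and let $\fM$ be the ideal generated by the variables. To a simple graph $G$ on $[n]=\{1,\dots,n\}$, Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and Ohtani \cite{O} attached the \emph{binomial edge ideal} $J_G$, generated by the minors $\Delta_{ij}=x_iy_j-x_jy_i$ with $\{i,j\}$ an edge of $G$. \`Alvarez Montaner \cite[Theorem 3.9]{AM} found an analogue of Hochster's formula for these ideals. It decomposes $H^r_\fM(A/J_G)$ over a poset $\cQ_{J_G}$ of prime ideals, with multiplicities given by the reduced cohomology of intervals. The formula has since been used to classify the graphs with $A/J_G$ of depth $4$ or $5$ \cite{RSK1,RSK2} and to study complements of graphs of girth at least $5$ \cite{W}.

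The proof in \cite{AM} applies a spectral sequence for derived inverse limits due to \`Alvarez Montaner, Boix and Zarzuela \cite{ABZ}. This requires $\cQ_{J_G}$ to lie in a distributive lattice of ideals, a condition that \cite{AM} addresses by listing generators of intersections and examining six cases. The versions in \cite{RSK1,RSK2} take the same route, and we know of no other. Distributivity, however, already fails when $G$ is a $6$-cycle (Example \ref{hexagon}).

The purpose of this note is to prove the formula, for every graph and every field, by a shorter argument that does not need distributivity. The only combinatorial fact required is the following.
\begin{center}
\emph{In each multidegree, $J_G$ is equal to one of its minimal primes.}
\end{center}
It makes the Mayer--Vietoris complex of the minimal primes a cone in each multidegree. A resolution of $A/J_G$ by Cohen--Macaulay modules follows by induction, and the formula is read off from long exact sequences. We compute no generators of intersections, and we use neither spectral sequences nor derived limits. The results quoted in the proof are basic properties of local cohomology and Hochster's theorem on normal semigroup rings.

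Several ingredients are known. The resolution is the Roos complex used in \cite{ABZ}. The passage from its exactness to the formula is a case of a theorem of Brun, Bruns and R\"omer \cite[Theorem 4.1]{BBR}, who also argue degree by degree for toric face rings \cite[Proposition 5.4]{BBR}. We prove that passage directly, by a comparison of supports in the spirit of \cite[Theorem 5.22]{ABZ}. Our induction is modelled on the usual proof of the nerve theorem, and the computation along paths in Lemma \ref{degree} is of the kind familiar from the Gr\"obner bases in \cite{HHHKR,O,CDG}. The contribution of this note is to derive exactness from the displayed fact.

In Section \ref{resolution} we build the resolution and deduce a Hochster type formula under three assumptions. In Section \ref{bei} we check these assumptions for binomial edge ideals and obtain the main result, Theorem \ref{main}. Section \ref{secgin}, which is not needed for that theorem, treats generic initial ideals.

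\section{Poset resolutions and local cohomology}\label{resolution}

We grade $A$ by $\deg x_i=\deg y_i=e_i\in\Z^n$, and write $[M]_a$ for the component of degree $a$ of a graded module $M$. Let $\cF$ be a finite family of proper graded ideals of $A$.

\vskip 2mm
\noindent{\bf Key assumptions.} For every $I\in\cF$:
\begin{itemize}
\item[(K1)] The sum of any nonempty set of minimal primes of $I$ is in $\cF$.
\item[(K2)] For each $a\in\N^n$, some minimal prime $P$ of $I$ has $[P]_a=[I]_a$.
\item[(K3)] If $I$ is prime, then $A/I$ is Cohen--Macaulay.
\end{itemize}
\vskip 2mm

For $I\in\cF$, let $\cQ(I)$ be the poset of those primes in $\cF$ that contain $I$, ordered by reverse inclusion. We write $I_q$ for the prime corresponding to $q\in\cQ(I)$, and $d_q=\dim A/I_q$. Thus $p\prec q$ means $I_p\supsetneq I_q$, and it implies $d_p<d_q$. We denote by $(q,1_{\cQ(I)})$ the order complex of $\{z\in\cQ(I): z\succ q\}$. If this set is empty, its reduced cohomology is $\K$, placed in degree $-1$.

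Let $\Sigma$ be a finite simplicial complex, empty face included. Let $V_\sigma$, for $\sigma\in\Sigma$, be subspaces of a vector space $V$ with $V_\sigma\subseteq V_\tau$ whenever $\sigma\subseteq\tau$. The alternating cochains whose value on $\sigma$ lies in $V/V_\sigma$ form a complex $\bigoplus_{\sigma\in\Sigma}V/V_\sigma$. The face $\sigma$ sits in cohomological degree $|\sigma|-1$, and
\[
(\partial c)(v_0,\dots,v_k)=\sum_{j=0}^k(-1)^j\,c(v_0,\dots,\widehat{v_j},\dots,v_k)\quad \bmod V_{\{v_0,\dots,v_k\}}.
\]

\begin{lemma}\label{cone}
Suppose there is a vertex $v$ such that $\sigma\cup\{v\}\in\Sigma$ and $V_{\sigma\cup\{v\}}=V_\sigma$ for all $\sigma\in\Sigma$. Then this complex is exact.
\end{lemma}

\begin{proof}
By hypothesis, $(hc)(v_1,\dots,v_k)=c(v,v_1,\dots,v_k)$ is well defined, and it satisfies $\partial h+h\partial=\mathrm{id}$.
\end{proof}

Take for $\Sigma$ the order complex of $\cQ(I)$, with $V=A$, $V_\emptyset=I$, and $V_\gamma=I_{q_0}$ for a chain $\gamma=(q_0\prec\dots\prec q_k)$. We get a complex of graded $A$-modules
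\[
C(I):\quad 0\to A/I\to\bigoplus_{q_0}A/I_{q_0}\to\bigoplus_{q_0\prec q_1}A/I_{q_0}\to\cdots,
\]
with $A/I$ in cohomological degree $-1$.

\begin{proposition}\label{exact}
Under {\rm(K1)} and {\rm(K2)}, the complex $C(I)$ is exact for all $I\in\cF$.
\end{proposition}

\begin{proof}
We use descending induction on $I$. If $I$ is prime, it is the largest element of $\cQ(I)$, and Lemma \ref{cone} applies with this vertex.

Otherwise, let $E$ be the set of minimal primes of $I$, and put $I^\sigma=I+\sum_{P\in\sigma}P$ for $\sigma\subseteq E$. If $\sigma\neq\emptyset$, then $I^\sigma$ strictly contains $I$ and belongs to $\cF$ by (K1), so $C(I^\sigma)$ is exact. For $\sigma\subseteq\tau$, restriction of cochains is a map of complexes $C(I^\sigma)\to C(I^\tau)$. With the simplicial signs, these maps give a finite sequence
\begin{equation}\label{MV}
0\to C(I)\to\bigoplus_{|\sigma|=1}C(I^\sigma)\to\bigoplus_{|\sigma|=2}C(I^\sigma)\to\cdots.
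\end{equation}
It suffices to show that \eqref{MV} is exact in each cohomological degree $k$, because all its terms after $C(I)$ are exact complexes.

For $k=-1$ the sequence is $\bigoplus_{\sigma\subseteq E}A/I^\sigma$. Fix $a\in\N^n$ and choose $P\in E$ as in (K2). Then $[I^{\sigma\cup\{P\}}]_a=[I^\sigma]_a$ for all $\sigma$. Lemma \ref{cone}, with vertex $P$, gives exactness in degree $a$.

For $k\ge0$ the sequence is a direct sum over the chains $\gamma=(q_0\prec\dots\prec q_k)$ of $\cQ(I)$. Such a chain lies in $\cQ(I^\sigma)$ exactly when $\sigma$ is contained in $E_\gamma=\{P\in E: P\subseteq I_{q_k}\}$, so its summand is $\bigoplus_{\sigma\subseteq E_\gamma}A/I_{q_0}$. The set $E_\gamma$ is nonempty, since $I_{q_k}$ is a prime containing $I$. Lemma \ref{cone} applies with any vertex of $E_\gamma$.
\end{proof}

\begin{theorem}\label{hochster}
Under {\rm(K1)}, {\rm(K2)} and {\rm(K3)}, for all $I\in\cF$ and all $r$ there is an isomorphism of $\Z^n$-graded $\K$-vector spaces
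\[
H^r_\fM(A/I)\cong\bigoplus_{q\in\cQ(I)}H^{d_q}_\fM(A/I_q)\otimes_\K\widetilde H^{r-d_q-1}\big((q,1_{\cQ(I)});\K\big).
\]
\end{theorem}

\begin{proof}
For a bounded complex $D$, let $H^r_\fM(D)$ be the cohomology of $\check C\otimes_AD$, where $\check C$ is the \v Cech complex on the variables. Let $F$ be $C(I)$ with the term $A/I$ removed. The terms of $\check C$ are flat, so Proposition \ref{exact} gives $H^r_\fM(A/I)\cong H^r_\fM(F)$.

The summands indexed by chains with $d_{q_0}\le d$ form a subcomplex $F_d$ of $F$, with $F_{-1}=0$ and $F_{2n}=F$. In $F_d/F_{d-1}$ the term of $\partial$ that omits $q_0$ vanishes, because $d_{q_1}>d_{q_0}$. Hence this quotient is the direct sum, over the $q$ with $d_q=d$, of $A/I_q$ tensored over $\K$ with the reduced cochain complex of $(q,1_{\cQ(I)})$, shifted by one. By (K3), the only nonzero local cohomology module of $A/I_q$ is $H^d_\fM(A/I_q)$. Therefore
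\begin{equation}\label{layer}
H^r_\fM(F_d/F_{d-1})\cong\bigoplus_{d_q=d}H^d_\fM(A/I_q)\otimes_\K\widetilde H^{r-d-1}\big((q,1_{\cQ(I)});\K\big).
\end{equation}

By prime avoidance, there is an element $f$ that lies in every $I_p$ with $d_p<d$ and is a nonzerodivisor on every $A/I_q$ with $d_q=d$. It annihilates $F_{d-1}$, and so also $H^{r+1}_\fM(F_{d-1})$. It acts surjectively on \eqref{layer}, since $H^d_\fM(A/(I_q+fA))=0$ for reasons of dimension. Thus the $A$-linear connecting maps $H^r_\fM(F_d/F_{d-1})\to H^{r+1}_\fM(F_{d-1})$ are all zero, and the sequences
\[
0\to H^r_\fM(F_{d-1})\to H^r_\fM(F_d)\to H^r_\fM(F_d/F_{d-1})\to0
\]
are exact. They split as graded vector spaces, and the formula follows from \eqref{layer}.
\end{proof}

\section{Local cohomology modules of binomial edge ideals}\label{bei}

For a graph $H$ on $[n]$ and a set $S\subseteq[n]$, put
\[
J_{S,H}=\langle x_i,y_i: i\in S\rangle+J_H .
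\]
These ideals form a finite family $\cB$ that is closed under sums. It contains $J_G=J_{\emptyset,G}$, and also the ideals
\[
P_S(H)=\langle x_i,y_i: i\in S\rangle+\langle\Delta_{ij}: i,j\text{ in the same component of }H\setminus S\rangle
\]
of \cite{HHHKR}. The ring $A/P_S(H)$ is the tensor product of the Segre rings $\K[st_j,ut_j:j\in B]$, where $B$ runs over the components of $H\setminus S$. It is therefore a normal affine semigroup ring, and so a Cohen--Macaulay domain by Hochster's theorem \cite[Theorem 6.3.5]{BH}.

\begin{lemma}\label{degree}
Let $I=J_{S,H}$, let $a\in\N^n$, and put $T=S\cup\{i:a_i=0\}$. Then $I\subseteq P_T(H)$ and $[I]_a=[P_T(H)]_a$.
\end{lemma}

\begin{proof}
The inclusion holds because each edge of $H$ meets $T$ or lies in a component of $H\setminus T$. If $a_i>0$ for some $i\in S$, then $[I]_a=[A]_a$ and we are done. Otherwise $T=\{i:a_i=0\}$. Then $[P_T(H)]_a$ is spanned by elements $w\Delta_{ij}$ of degree $a$, where $w$ is a monomial and $i,j$ are joined by a path in $H\setminus T$. Each inner vertex $k$ of the path has $a_k>0$, so $x_k$ or $y_k$ divides $w$.

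We show, by induction on the length of the path, that this divisibility forces $w\Delta_{ij}\in J_H$. For a single edge it is clear. Otherwise let $k$ be the last inner vertex, and write $w=w'z_k$, where $z$ is one of the letters $x,y$. Then
\[
w\Delta_{ij}=z_iw'\Delta_{kj}+z_jw'\Delta_{ik}.
\]
The first term is in $J_H$ because $\{k,j\}$ is an edge, and the second is in $J_H$ by induction.
\end{proof}

\begin{corollary}\label{assumptions}
The ideals in $\cB$ are radical, and $\cB$ satisfies {\rm(K1)}, {\rm(K2)} and {\rm(K3)}.
\end{corollary}

\begin{proof}
Let $I=J_{S,H}$. Comparing degree by degree, Lemma \ref{degree} gives $I=\bigcap_{T\supseteq S}P_T(H)$, which for $S=\emptyset$ is \cite[Theorem 3.2]{HHHKR}. So $I$ is radical and its minimal primes are among the $P_T(H)$. This proves (K1) and (K3). For (K2), take $T$ as in Lemma \ref{degree} and a minimal prime $P$ of $I$ with $I\subseteq P\subseteq P_T(H)$.
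\end{proof}

\subsection{The poset of a binomial edge ideal}
We recall the construction of \cite[Definition 3.3]{AM}.

\begin{definition}\label{poset}
Start with $J_G$ and form the sums of all nonempty sets of its minimal primes. Do the same for each sum that is not prime, and continue in this way. Let $\cF_G$ be the family of all ideals that occur, including $J_G$. The poset $\cQ_{J_G}$ consists of the primes in $\cF_G$, ordered by reverse inclusion.
\end{definition}

By Corollary \ref{assumptions} we have $\cF_G\subseteq\cB$. In particular the process stops, and at each step the minimal primes are the components of the minimal primary decomposition.

\subsection{The Hochster type formula}

\begin{theorem}[{\cite[Theorem 3.9]{AM}}]\label{main}
Let $\K$ be any field and let $G$ be any graph on $[n]$. For every $r$ there is an isomorphism of $\Z^n$-graded, and hence of $\Z$-graded, $\K$-vector spaces
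\[
H^r_\fM(A/J_G)\cong\bigoplus_{q\in\cQ_{J_G}}H^{d_q}_\fM(A/I_q)^{\oplus M_{r,q}},
\]
where $d_q=\dim A/I_q$ and $M_{r,q}=\dim_\K\widetilde H^{r-d_q-1}((q,1_{\cQ_{J_G}});\K)$.
\end{theorem}

\begin{proof}
The family $\cF_G$ satisfies (K1) by construction, and it inherits (K2) and (K3) from $\cB$. All its members contain $J_G$, so $\cQ(J_G)=\cQ_{J_G}$. Apply Theorem \ref{hochster}.
\end{proof}

\begin{remark}
The proof works for any subfamily of $\cB$ that contains $J_G$ and satisfies (K1). It therefore also gives the formula for the posets of \cite[Definition 3.1]{RSK1}, \cite[Definition 4.1]{RSK2} and \cite[Definition 1.11]{W}. In each case one takes $J_G$ together with all the ideals met in the construction.
\end{remark}

The next example shows that \cite[Proposition 3.7]{AM}, according to which $\cQ_{J_G}$ lies in a distributive lattice of ideals, does not hold in general.

\begin{example}\label{hexagon}
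Let $G$ be the cycle with consecutive vertices $1,4,2,5,3,6$. By \cite[Corollary 3.9]{HHHKR}, the prime $P_S(G)$ is minimal over $J_G$ when restoring any one vertex of $S$ lowers the number of components of $G\setminus S$. This applies to $L=P_{\{4,5,6\}}(G)=\langle x_i,y_i:i=4,5,6\rangle$, and to $P_{\{5,6\}}(G)$, $P_{\{4,5\}}(G)$ and $P_{\{4,6\}}(G)$. Adding $L$ to each of the last three shows that the primes $L_{ij}=L+\langle\Delta_{ij}\rangle$, for $1\le i<j\le3$, belong to $\cQ_{J_G}$. The cubic
\[
x_1\Delta_{23}=x_2\Delta_{13}-x_3\Delta_{12}
\]
lies in $(L_{12}+L_{13})\cap L_{23}$. It does not lie in
\[
(L_{12}\cap L_{23})+(L_{13}\cap L_{23})=L+\langle\Delta_{12}\Delta_{23},\,\Delta_{13}\Delta_{23}\rangle,
\]
which is generated by quartics modulo $L$.
\end{example}

\section{Local cohomology modules of generic initial ideals}\label{secgin}

In this section $\K$ is infinite. Fix a term order with $x_i>y_i$ for all $i$. Choose $g\in\mathrm{GL}_2(\K)^n$ general enough that the $\Z^n$-graded generic initial ideal of every $I\in\cB$ is $\gin(I)=\mathrm{in}(gI)$. The operation $\gin$ preserves inclusions and $\Z^n$-graded Hilbert functions. Hence, for $I\subseteq I'$ in $\cB$,
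\begin{equation}\label{ginsame}
[I]_a=[I']_a\quad\Longrightarrow\quad[\gin(I)]_a=[\gin(I')]_a .
\end{equation}

We also need the following case of the computation in \cite[Theorem 2.1]{CDG}:
\[
\gin(P_S(H))=\langle x_i,y_i:i\in S\rangle+\langle x_ix_j: i\ne j\text{ in the same component of }H\setminus S\rangle.
\]
Indeed, the inclusion $\supseteq$ holds because $x_ix_j$ is the leading monomial of $g\Delta_{ij}$. In degree $a$, both quotients have dimension $\prod_B(1+\sum_{i\in B}a_i)$ if $a$ vanishes on $S$, where $B$ runs over the components of $H\setminus S$, and both are zero otherwise. The quotient by this ideal is a polynomial ring over a tensor product of reduced graded rings of dimension one, so it is Cohen--Macaulay.

\begin{theorem}[{\cite[Theorem 4.4]{AM}}]\label{maingin}
With the notation of Theorem \ref{main}, there is an isomorphism of $\Z^n$-graded $\K$-vector spaces
\[
H^r_\fM(A/\gin(J_G))\cong\bigoplus_{q\in\cQ_{J_G}}H^{d_q}_\fM(A/\gin(I_q))^{\oplus M_{r,q}}.
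\]
\end{theorem}

\begin{proof}
Repeat Section \ref{resolution} for $\cF_G$, keeping all index sets and replacing each module $A/I$ by $A/\gin(I)$. In Proposition \ref{exact}, the case $k=-1$ holds by \eqref{ginsame} and the rest is unchanged. The proof of Theorem \ref{hochster} uses only exactness, the implication $p\prec q\Rightarrow d_p<d_q$, and the fact that the ring attached to $q$ is Cohen--Macaulay of dimension $d_q$. All three remain true.
\end{proof}

We recover the binomial edge ideal case of a conjecture of Conca, De Negri and Gorla \cite[Conjecture 1.14]{CDG}, which Conca and Varbaro \cite{CV} proved in general.

\begin{corollary}[{\cite[Theorem 4.5]{AM}}]
For all $r$ and all $a\in\Z^n$,
\[
\dim_\K[H^r_\fM(A/J_G)]_a=\dim_\K[H^r_\fM(A/\gin(J_G))]_a .
\]
\end{corollary}

\begin{proof}
Let $R$ be a graded Cohen--Macaulay quotient of $A$ of dimension $d$. The dual of its minimal free resolution resolves $\Ext^{2n-d}_A(R,A)$. By graded local duality, the Hilbert series of $R$ therefore determines that of $H^d_\fM(R)$. Applying this to $A/I_q$ and $A/\gin(I_q)$, we see that the decompositions in Theorems \ref{main} and \ref{maingin} agree term by term.
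\end{proof}

\end{document}
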